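# On the Fundamental Limits of Basis Pursuit Under Arbitrary Sensing Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** With a Gaussian sensing matrix, basis pursuit recovers a typical sparse vector up to the Donoho–Tanner threshold. It has remained open how much a designed matrix can improve upon this threshold. We prove converses that hold for every matrix. The signal consists of blocks of length $B$, a fraction $\eta$ of which vanish, and its support and block directions are random. A matrix is measured by the fraction of measurements that it saves relative to full sampling.

For ordinary $\ell_1$ minimization, we show that the best possible saving is $\frac2\pi\eta^2(1+O(\eta))$. The Donoho–Tanner threshold is therefore optimal to leading order as the sampling ratio tends to one. At any sparsity level, no matrix saves more than $\pi/2$ times what a Gaussian matrix saves. For long blocks, and for joint sparse recovery from many snapshots, the optimal sampling ratio is $2\rho-\rho^2$ at every signal density $\rho=1-\eta$. Beyond our bounds, the success probability is exponentially small. The exact optimum at fixed $B$ and fixed $\eta$ remains open.

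**Index Terms:** Compressed sensing, basis pursuit, phase transition, strong converse, block sparsity, centrally symmetric polytopes.

## I. Introduction

### A. Background and Related Works

Compressed sensing recovers a sparse vector from the underdetermined observation
$$\mathbf y=\mathbf A\mathbf x,\qquad \mathbf A\in\mathbb R^{m\times N}.$$
Its standard decoder is basis pursuit [1], which returns the solution of least $\ell_1$ norm. For Gaussian $\mathbf A$, the number of measurements needed for a typical signal is given by the weak threshold of Donoho and Tanner [2]–[4]. The corresponding threshold for block-sparse signals is also known, and tends to $m/N=2\rho-\rho^2$ for long blocks [5], [6].

Much subsequent work has asked which other matrices share these thresholds. They include broad classes with independent entries [7] and, empirically, many deterministic frames [8]. A criterion for sharing the Gaussian transition has recently been given in [9]. Such results do not say whether a different matrix could do better.

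For other decoders, design matters a great deal. The Gaussian threshold lies well above the information-theoretic limit $m/N=\rho$ [10], and spatially coupled matrices reach that limit under message passing [11]. Kudekar and Pfister [12] asked whether convex decoders can benefit in the same way, and observed little gain in simulations.

A limit on all designs requires a converse for arbitrary matrices. Such converses are known, up to constant factors, when *every* sparse signal must be recovered [13], [14]. They do not apply to typical signals. There the problem amounts to bounding the face numbers of centrally symmetric polytopes, for which a sharp upper bound has not even been conjectured in the survey [15]. The closest result known to us is the Adin–Stanley bound for centrally symmetric spheres [15]. As explained in Section IV-A, it leads to a saving of at most $\eta^2$ for $B=1$.

### B. Contribution of This Paper

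Our results are as follows.

- We determine the sharp constant at high sampling ratios. It equals the Gaussian constant for every block length, and is $2/\pi$ for $\ell_1$ minimization.
- We prove the bound $\eta^2$ for every block length and sparsity level. This gives the optimal threshold for long blocks and for many snapshots.
- We show that beyond these bounds the reconstruction error is proportional to the dimension, with overwhelming probability.

The proofs use Talagrand's convex distance inequality [16] and Goldstein's mean central limit theorem [17]. Applying Jensen's inequality to leave-one-out leverage scores is an idea of Mourtada [18]. The constant $2/\pi$ arises much as in Nesterov's bound for quadratic optimization [19].

Section II sets up the model and Section III states the main results, whose proofs are in the Appendices. Section IV discusses polytopes and the remaining gap, Section V treats two applications, and Section VI concludes.

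### Notations

The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the spectral norm of a matrix. A vector $\mathbf v\in\mathbb R^{nB}$ has blocks $\mathbf v_1,\dots,\mathbf v_n\in\mathbb R^B$, and $\|\mathbf v\|_{2,1}=\sum_i\|\mathbf v_i\|$. For a standard Gaussian $\mathbf g\in\mathbb R^B$, we write
$$\chi=\|\mathbf g\|/\sqrt B,\qquad c_B=\mathbb E\chi .$$
Thus $c_1^2=2/\pi$ and $c_2^2=\pi/4$. The inequalities $\|\mathbf g\|\ge\|\mathbf g\|_1/\sqrt B$ and $\operatorname{Var}\|\mathbf g\|\le1$ give
$$\max\{2/\pi,\ 1-1/B\}\le c_B^2\le1. \tag{1}$$

## II. System Model and Performance Metrics

### A. System Model

Let $N=nB$, $0<k<n$ and $0<m<N$. The support of $\mathbf x$ is a uniformly random set of $k$ blocks. Given the support, the directions $\mathbf x_i/\|\mathbf x_i\|$ are independent and uniform on the unit sphere. The magnitudes are arbitrary. The decoder solves
$$\min_{\mathbf z}\ \|\mathbf z\|_{2,1}\quad\text{s.t.}\quad\mathbf A\mathbf z=\mathbf A\mathbf x. \tag{2}$$
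For $B=1$, this is basis pursuit with random signs. Complex signals with uniform phases correspond to $B=2$.

We make no assumption on $\mathbf A$. Random matrices independent of $\mathbf x$ are covered by conditioning. Fixed positive block weights in (2) are covered by rescaling the columns of $\mathbf A$.

### B. Performance Metrics

Define the density, the fraction of zero blocks, and the *saving* by
$$\rho=k/n,\qquad\eta=1-\rho,\qquad\lambda=1-m/N.$$
Let $P_{\rm s}(\mathbf A)$ be the probability that $\mathbf x$ is a minimizer of (2). We do not require uniqueness here, which makes the converses stronger.

A saving $\lambda$ is *achievable* at $\eta$ if some sequence of matrices, with these limiting parameters as $n\to\infty$, makes $\mathbf x$ the unique minimizer with probability tending to one. The supremum of achievable savings is denoted by $\lambda_B^\star(\eta)$. The threshold of Gaussian matrices is [2], [4], [5]
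$$\lambda_B^{\rm G}(\eta)=1-\min_{\tau\ge0}\Big\{\rho(1+\tau^2)+\eta\,\mathbb E(\chi-\tau)_+^2\Big\}. \tag{3}$$
For $B=1$, this is the Donoho–Tanner curve.

## III. Main Results

We begin with a convenient form of the known achievability result.

**Proposition 1 (Gaussian Inner Bound).** We have $\lambda_B^\star(\eta)\ge\lambda_B^{\rm G}(\eta)\ge c_B^2\eta^2$.

*Proof.* By [4, Thm. II and Prop. 4.1], a Gaussian matrix recovers $\mathbf x$ uniquely with probability at least $1-\epsilon$ when $m\ge N(1-\lambda_B^{\rm G})+\sqrt{8N\log(4/\epsilon)}$. Since $(\chi-\tau)_+^2\le(\chi-\tau)^2$, the braces in (3) are at most $1+\tau^2-2\eta c_B\tau$. Take $\tau=\eta c_B$. ∎

### A. From a Test Vector to a Strong Converse

Encode the signal by $\omega=(\omega_1,\dots,\omega_n)$, where $\omega_i$ is the direction of $\mathbf x_i$, and $\omega_i=\mathbf 0$ off the support. Put
$$\Gamma(\omega,\mathbf v)=\sum_{i:\,\omega_i\ne\mathbf 0}\langle\omega_i,\mathbf v_i\rangle-\sum_{i:\,\omega_i=\mathbf 0}\|\mathbf v_i\|.$$
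The derivative of $\|\cdot\|_{2,1}$ at $\mathbf x$ in the direction $-\mathbf v$ is $-\Gamma(\omega,\mathbf v)$. Hence $\mathbf x$ is a minimizer exactly when $\Gamma(\omega,\cdot)\le0$ on $\ker\mathbf A$.

It is convenient to compute in the *independent model*. There the $\omega_i$ are i.i.d., equal to $\mathbf 0$ with probability $\eta$ and uniform on the sphere otherwise. The next result reduces a converse to two expectations in that model.

**Proposition 2 (Test Vector Criterion).** In the independent model, let $\mathbf v\in\ker\mathbf A$ be a square-integrable random vector, which may depend on $\omega$ and on additional randomness. Suppose that $\mathbb E\Gamma(\omega,\mathbf v)>0$ and
$$0<J\le\frac{(\mathbb E\Gamma(\omega,\mathbf v))^2}{16\,\mathbb E\|\mathbf v\|^2}. \tag{4}$$
Then the following hold in the model of Section II.

1. $P_{\rm s}(\mathbf A)\le2e^{-J}$.
2. If all nonzero blocks have norm at least $a>0$, then with probability at least $1-2e^{-J/4}$ every minimizer $\hat{\mathbf x}$ satisfies $\|\hat{\mathbf x}-\mathbf x\|_{2,1}\ge2aJ$.

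*Proof.* See Appendix A. ∎

When these two conclusions hold, we say that $\mathbf A$ *fails with exponent* $J$.

### B. An Outer Bound at Every Sparsity Level

**Theorem 1 (Quadratic Outer Bound).** If $\lambda>\eta^2$, then every matrix fails with exponent
$$J=n(\lambda-\eta^2)^3/512 .$$

*Proof (sketch).* We use a least-squares test vector that avoids the zero blocks. Its gain is governed by the inverse of a random Gram matrix. The leverage scores of that matrix sum to $N-m$ for every design, and Jensen's inequality bounds the inverse from below. The full proof is in Appendix B. ∎

The exponent does not depend on $B$, so the block length may grow with $n$.

### C. The Sharp Constant at High Sampling Ratios

**Theorem 2 (Sharp Outer Bound).** Define
$$\Xi=\rho\sqrt\lambda-c_B\,\eta\big(\sqrt\rho+2\sqrt\pi\,B\sqrt\lambda\big).$$
If $\Xi>0$, then every matrix fails with exponent $J=n\,\Xi^2/(8\pi)$.

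*Proof (sketch).* We project $\omega$ onto the null space. The entries of the projection are nearly Gaussian unless some blocks have unusually large leverage. We make the contributions of those blocks exactly Gaussian by random multipliers. This reduces the first sum in $\Gamma$, but the uneven leverage reduces the bound on the second sum by at least the same factor. The full proof is in Appendix C. ∎

Together, the inner and outer bounds locate the optimal threshold.

**Corollary 1 (Optimality of Gaussian Matrices).** For every $B$ and every $\eta\in(0,1)$,
$$c_B^2\eta^2\le\lambda_B^{\rm G}(\eta)\le\lambda_B^\star(\eta)\le\eta^2. \tag{5}$$
Moreover, with $a_B=1+2\sqrt\pi Bc_B$,
$$\lambda_B^\star(\eta)\le c_B^2\eta^2\,\frac{1-\eta}{(1-a_B\eta)^2}\qquad\text{for }\eta<1/a_B. \tag{6}$$
In particular:

1. *(All parameters)* $\lambda_B^\star\le\frac\pi2\lambda_B^{\rm G}$.
2. *(High sampling)* For fixed $B$ and $\eta\to0$, we have $\lambda_B^\star=c_B^2\eta^2(1+O(\eta))$ and $\lambda_B^\star/\lambda_B^{\rm G}\to1$.
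3. *(Long blocks)* For every $\eta$, we have $(1-1/B)\eta^2\le\lambda_B^{\rm G}\le\lambda_B^\star\le\eta^2$.

*Proof.* Proposition 1 and Theorem 1 give (5). Since $\Xi=(1-a_B\eta)\sqrt\lambda-c_B\eta\sqrt\rho$, Theorem 2 gives (6). The three statements follow from (1), (5) and (6). ∎

## IV. Discussions

### A. Face Numbers of Centrally Symmetric Polytopes

Take $B=1$, and let $f_{k-1}(Q)$ count the $(k-1)$-dimensional faces of a polytope $Q$.

**Corollary 2 (Upper Bound on Face Numbers).** Let $Q\subset\mathbb R^m$ be a centrally symmetric $m$-polytope with $2n$ vertices, and let $1\le k\le m<n$. If Theorem 1 or Theorem 2 applies with exponent $J$, then
$$f_{k-1}(Q)\le2e^{-J}\cdot2^k\binom nk.$$

*Proof.* Write the vertices as $\pm\mathbf a_i$ and put $\mathbf A=[\mathbf a_1,\dots,\mathbf a_n]$. Each $(k-1)$-face is determined by $k$ affinely independent vertices $\omega_i\mathbf a_i$, no two of them antipodal. A supporting functional $\mathbf w$ satisfies $\langle\mathbf w,\omega_i\mathbf a_i\rangle=1$ on these vertices and $|\langle\mathbf w,\mathbf a_j\rangle|\le1$ for all $j$. Thus $\mathbf A^{\rm T}\mathbf w$ is a subgradient of the $\ell_1$ norm that is orthogonal to $\ker\mathbf A$. Every signal with this sign pattern is therefore a minimizer, and $f_{k-1}(Q)\le2^k\binom nkP_{\rm s}(\mathbf A)$. ∎

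Gaussian polytopes have almost all of the $2^k\binom nk$ possible faces when $\lambda<\lambda_1^{\rm G}$ [2]. The constant $2/\pi$ is thus sharp for this problem too.

For $B=1$, we do not claim the curve $\lambda=\eta^2$ itself as new. The Adin–Stanley theorem bounds the $h$-numbers of a centrally symmetric sphere, for $j\le m/2$, by the coefficients of $(1+x)^n(1-x)^{m-n}$. With these coefficients, a saddle-point calculation places the dominant term of $f_{k-1}=\sum_j\binom{m-j}{k-j}h_j$ at $j=\frac{n\rho}2(1+\lambda/\eta)$. This index exceeds $m/2$ exactly when $\lambda>\eta^2$. We record the calculation only for attribution, and no proof here uses it. Theorem 2 improves that curve by the optimal factor, and Theorem 1 extends it to the non-polyhedral case $B>1$.

### B. The Remaining Gap

Table I evaluates (3), (5) and (6) for $B=1$.

**Table I.** Savings for $\ell_1$ minimization.

| $\eta$ | Gaussian matrices | Bound for all matrices | Ratio |
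|---|---|---|---|
| 0.01 | $6.37\times10^{-5}$ | $6.81\times10^{-5}$ | 1.07 |
| 0.03 | $5.73\times10^{-4}$ | $7.09\times10^{-4}$ | 1.24 |
| 0.25 | 0.0403 | 0.0625 | 1.55 |
| 0.50 | 0.169 | 0.250 | 1.48 |
| 0.90 | 0.671 | 0.810 | 1.21 |

Our bounds do not determine $\lambda_B^\star(\eta)$ when both $B$ and $\eta$ are fixed. For very sparse signals they only give $m\ge(2-\rho)kB$, up to $o(N)$ terms. They do rule out, for every design including spatial coupling, that (2) reaches the information-theoretic limit $m/N=\rho$.

## V. Case Study

### A. Joint Sparse Recovery from Many Snapshots

In array processing, one matrix $\mathbf A_0\in\mathbb R^{m_0\times n}$ observes $B$ snapshots with a common support. The signal is a matrix $\mathbf X\in\mathbb R^{n\times B}$ whose rows are the blocks, and the observation is $\mathbf A_0\mathbf X$. This is the case $\mathbf A=\mathbf A_0\otimes\mathbf I_B$ of our model. Sufficient conditions for recovery of random signals were given in [20]. Here the design problem can be solved at every density.

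**Theorem 3 (Optimal Threshold with Many Snapshots).** Let $k/n\to\rho\in(0,1)$ and $m_0/n\to\delta\in(0,1)$.

1. If $\delta<2\rho-\rho^2$, then $P_{\rm s}\le e^{-\Omega(n)}$ for every choice of $\mathbf A_0$ and every number of snapshots.
2. If $\delta>2\rho-\rho^2$, $B/\log n\to\infty$, and $\mathbf A_0$ has i.i.d. standard Gaussian entries, then $\mathbf X$ is the unique minimizer with probability tending to one.

*Proof.* Part 1 is Theorem 1, since $2\rho-\rho^2=1-\eta^2$. Part 2 uses a standard least-squares certificate, and is proved in Appendix D. ∎

By comparison, subspace methods need only $k+1$ sensors when $\mathbf X$ has rank $k$ [21]. No array design or number of snapshots lets (2) close this gap.

### B. Error Correction over the Reals

Consider a linear code $\ker\mathbf A\subset\mathbb R^n$ of rate $\lambda$. Suppose that a random fraction $1-\eta$ of its symbols suffers errors with random signs. Decoding to the nearest codeword in $\ell_1$ distance is equivalent to applying (2) to the error vector [22]. By Corollary 1, the largest rate that any code supports under this decoder is $\frac2\pi\eta^2(1+O(\eta))$. Random codes attain the leading term.

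## VI. Conclusions

We have bounded what any sensing matrix can achieve with basis pursuit and its block version. Gaussian matrices are optimal to leading order at high sampling ratios. They are asymptotically optimal at every sampling ratio for long blocks or many snapshots. In all cases their saving is within a factor $\pi/2$ of the optimum. It remains open whether the Donoho–Tanner curve is exactly optimal on an interval of sampling ratios near one.

## Appendix A: Proof of Proposition 2

Define
$$f(\omega)=\max\{\Gamma(\omega,\mathbf w):\mathbf w\in\ker\mathbf A,\ \|\mathbf w\|\le1\}\ge0.$$
Fix $u\ge0$ and let $\mathcal E=\{f\le u\}$. This set is closed, and we may assume that it is nonempty. The convex distance to $\mathcal E$ is
$$d(\omega)=\sup_{\alpha\in\mathbb R_+^n,\ \|\alpha\|\le1}\ \inf_{\omega'\in\mathcal E}\ \sum_{i:\,\omega_i\ne\omega_i'}\alpha_i .$$
Talagrand's inequality [16, Thm. 4.1.1] states that $\mathbb P(\mathcal E)\,\mathbb Ee^{d^2/4}\le1$ for every product measure. By Jensen's inequality, in the independent model,
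$$\mathbb P(\mathcal E)\le\exp(-\mathbb Ed^2/4). \tag{7}$$

Changing $\omega_i$ changes $\Gamma(\omega,\mathbf v)$ by at most $2\|\mathbf v_i\|$. For every $\omega'\in\mathcal E$, we therefore have
$$\Gamma(\omega,\mathbf v)\le u\|\mathbf v\|+2\sum_{i:\,\omega_i\ne\omega_i'}\|\mathbf v_i\|.$$
Taking the infimum over $\omega'$ gives $\Gamma(\omega,\mathbf v)\le\|\mathbf v\|(u+2d(\omega))$. The Cauchy–Schwarz inequality and (4) yield
$$4\sqrt J\le u+2\sqrt{\mathbb Ed^2}.$$
With $u=0$ and $u=2\sqrt J$, (7) now gives
$$\mathbb P(f=0)\le e^{-J},\qquad\mathbb P(f\le2\sqrt J)\le e^{-J/4}. \tag{8}$$

We next pass to a fixed support size. Replacing a zero $\omega_i$ by a unit vector cannot decrease $\Gamma$. Hence the conditional probability of $\mathcal E$, given that the support has size $l$, is nonincreasing in $l$. The support size is binomial with integer mean $k$, so it is at most $k$ with probability at least $1/2$. Thus (8) holds in the model of Section II with an extra factor of $2$. This proves part 1.

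For part 2, suppose that $f(\omega)>2\sqrt J$, and let $\mathbf w$ attain the maximum. On the support,
$$\|\mathbf x_i-s\mathbf w_i\|\le\frac{\|\mathbf x_i-s\mathbf w_i\|^2+\|\mathbf x_i\|^2}{2\|\mathbf x_i\|}\le\|\mathbf x_i\|-s\langle\omega_i,\mathbf w_i\rangle+\frac{s^2\|\mathbf w_i\|^2}{2a}.$$
For $s>0$, summing over all blocks gives
$$\|\mathbf x-s\mathbf w\|_{2,1}\le\|\mathbf x\|_{2,1}-2s\sqrt J+s^2/(2a).$$
Choose $s=2a\sqrt J$. Every minimizer then satisfies $\|\hat{\mathbf x}\|_{2,1}\le\|\mathbf x\|_{2,1}-2aJ$, and the triangle inequality completes the proof. ∎

## Appendix B: Proof of Theorem 1

Put $r=N-m=\lambda nB$. Choose $\mathbf U\in\mathbb R^{N\times r}$ with orthonormal columns in $\ker\mathbf A$, and denote its $B\times r$ blocks by $\mathbf U_i$. We work in the independent model.

*1) The test vector.* Set $t=(\lambda-\eta^2)/2$. Let $d_i=1$ if $\omega_i=\mathbf 0$, and $d_i=t$ otherwise. Define
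$$\mathbf G=\sum_id_i\mathbf U_i^{\rm T}\mathbf U_i\succeq t\mathbf I,\qquad\mathbf b=\sum_i\mathbf U_i^{\rm T}\omega_i,\qquad\mathbf v=\mathbf U\mathbf G^{-1}\mathbf b.$$
With $q=\mathbf b^{\rm T}\mathbf G^{-1}\mathbf b$, we have
$$\sum_i\langle\omega_i,\mathbf v_i\rangle=q=\sum_id_i\|\mathbf v_i\|^2.$$
Let $\mathcal Z=\{i:\omega_i=\mathbf 0\}$. It follows that $\|\mathbf v\|^2\le q/t$ and $\sum_{i\in\mathcal Z}\|\mathbf v_i\|\le\sqrt{|\mathcal Z|\,q}$. Writing $y=\mathbb Eq/n$ and applying Cauchy–Schwarz,
$$\mathbb E\Gamma(\omega,\mathbf v)\ge n\sqrt y\,(\sqrt y-\sqrt\eta),\qquad\mathbb E\|\mathbf v\|^2\le ny/t. \tag{9}$$

*2) A lower bound on $y$.* Let $\mathbf G_i$ be $\mathbf G$ with $d_i$ replaced by $t$, and put $\mathbf K_i=\mathbf U_i\mathbf G_i^{-1}\mathbf U_i^{\rm T}$. This matrix is independent of $\omega_i$. The matrix inversion lemma gives
$$\mathbf U_i\mathbf G^{-1}\mathbf U_i^{\rm T}=\begin{cases}\mathbf K_i,&i\notin\mathcal Z,\\ \mathbf K_i(\mathbf I+(1-t)\mathbf K_i)^{-1},&i\in\mathcal Z.\end{cases}$$
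Let $\gamma\ge0$ be a uniformly chosen eigenvalue of $\mathbf K_i$, for a uniformly chosen $i$. Given $\mathcal Z$, the nonzero $\omega_i$ are independent and centered, with covariance $\mathbf I/B$. Hence
$$y=\frac\rho{nB}\sum_i\mathbb E\operatorname{tr}\mathbf K_i=\rho\,\mathbb E\gamma .$$
On the other hand, $\sum_id_i\operatorname{tr}(\mathbf U_i\mathbf G^{-1}\mathbf U_i^{\rm T})=r$ for every $\omega$. Taking expectations and using concavity in $\gamma$,
$$\lambda=\mathbb E\Big[\rho t\gamma+\frac{\eta\gamma}{1+(1-t)\gamma}\Big]\le\psi(y):=ty+\frac{\eta y}{\rho+(1-t)y}.$$

The function $\psi$ is strictly increasing. Put $y_0=\eta+t$, and note that $y_0\le\eta+(1-\eta^2)/2\le1$. The denominator in $\psi(y_0)$ equals $1+t(1-y_0)\ge1$, so
$$\psi(y_0)\le t+\eta(\eta+t)\le\eta^2+2t=\lambda.$$
Thus $y\ge y_0$, which implies $\sqrt y-\sqrt\eta\ge t/2$.

By (9), the right side of (4) is at least $nt^3/64=n(\lambda-\eta^2)^3/512$. ∎

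## Appendix C: Proof of Theorem 2

We use Goldstein's bound [17] in the following form. Let $X_i$ be independent and centered, with total variance $\sigma^2>0$, and let $g$ be standard Gaussian. Every $1$-Lipschitz function $h$ satisfies
$$\Big|\mathbb Eh\Big(\sum_iX_i\Big)-\mathbb Eh(\sigma g)\Big|\le\sigma^{-2}\sum_i\mathbb E|X_i|^3.$$
If $|X_i|\le\beta$ for all $i$, the right side is at most $\beta$. Let $Y$ be an independent centered Gaussian variable, and take $h(x)=\mathbb E|x+Y|$. We obtain
$$\mathbb E\Big|\sum_iX_i+Y\Big|\le\sqrt{2/\pi}\,\sqrt{\sigma^2+\mathbb EY^2}+\beta, \tag{10}$$
which also holds when $\sigma=0$.

Take $\mathbf U$ as in Appendix B. Let $\mathbf P=\mathbf U\mathbf U^{\rm T}$, with blocks $\mathbf P_{ij}=\mathbf U_i\mathbf U_j^{\rm T}$. The leverages $p_i=\operatorname{tr}(\mathbf P_{ii})/B$ satisfy $\sum_ip_i=\lambda n$.

*1) Blocks of large leverage.* Define
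$$\mathcal H=\{i:p_i>8\lambda\},\qquad\theta=\frac1{\lambda n}\sum_{i\in\mathcal H}p_i,\qquad\phi=\frac{|\mathcal H|}n\le\frac\theta8 .$$
Applying Cauchy–Schwarz separately on $\mathcal H$ and its complement,
$$\frac1{n\sqrt\lambda}\sum_j\sqrt{p_j}\le\sqrt{\theta\phi}+\sqrt{(1-\theta)(1-\phi)}\le1-\tfrac12(\sqrt\theta-\sqrt\phi)^2\le1-\tfrac\theta2(1-8^{-1/2})^2.$$
We have $\frac12(1-8^{-1/2})^2>0.208$, whereas $1-c_B\le1-\sqrt{2/\pi}<0.203$. Therefore
$$\sum_j\sqrt{p_j}\le\kappa\,n\sqrt\lambda,\qquad\kappa:=1-(1-c_B)\theta\ge\sqrt{2/\pi}. \tag{11}$$

*2) The test vector.* For $i\notin\mathcal H$, put $\mu_i=1$. For $i\in\mathcal H$, let the $\mu_i$ be independent copies of $\chi$, independent of $\omega$. Set
$$\mathbf y_i=\mu_i\omega_i,\qquad\mathbf v=\mathbf P\mathbf y.$$
The $\mathbf y_i$ are independent and centered, with covariance $\rho\mathbf I/B$. Given $\mathcal Z$, those with $i\in\mathcal H$ are Gaussian or zero. All cross terms vanish, so
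$$\mathbb E\|\mathbf v\|^2=\rho\lambda n,\qquad\mathbb E\sum_i\langle\omega_i,\mathbf v_i\rangle=\rho\sum_ip_i\,\mathbb E\mu_i=\kappa\rho\lambda n. \tag{12}$$

*3) The zero blocks.* When $\omega_j=\mathbf 0$, the block $\mathbf v_j$ equals $\tilde{\mathbf v}_j=\sum_{i\ne j}\mathbf P_{ji}\mathbf y_i$, which is independent of $\omega_j$. Fix a unit vector $\mathbf u\in\mathbb R^B$ and put
$$s^2=\mathbf u^{\rm T}\mathbf P_{jj}\mathbf u=\sum_i\|\mathbf P_{ij}\mathbf u\|^2.$$
The sum $\langle\mathbf u,\tilde{\mathbf v}_j\rangle=\sum_{i\ne j}\langle\mathbf P_{ij}\mathbf u,\mathbf y_i\rangle$ has variance at most $\rho s^2/B$. Each of its terms with $i\notin\mathcal H$ is bounded in absolute value by
$$\|\mathbf P_{ij}\mathbf u\|\le\|\mathbf U_i\|\,\|\mathbf U_j^{\rm T}\mathbf u\|\le\sqrt{Bp_i}\,s\le\sqrt{8B\lambda}\,s.$$
Apply (10) conditionally on $\mathcal Z$, and then apply Jensen's inequality to the conditional variance. This gives
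$$\mathbb E|\langle\mathbf u,\tilde{\mathbf v}_j\rangle|\le\Big(\sqrt{\frac{2\rho}{\pi B}}+\sqrt{8B\lambda}\Big)s.$$

Now average over $\mathbf u$ uniform on the sphere. The mean of $s$ is at most $\sqrt{p_j}$. For any $\mathbf w$, writing $\mathbf g=\|\mathbf g\|\mathbf u$ shows that the mean of $|\langle\mathbf u,\mathbf w\rangle|$ is $\sqrt{2/\pi}\,\|\mathbf w\|/(c_B\sqrt B)$. Hence
$$\mathbb E\|\tilde{\mathbf v}_j\|\le c_B\big(\sqrt\rho+2\sqrt\pi B\sqrt\lambda\big)\sqrt{p_j}. \tag{13}$$

*4) Conclusion.* The second sum in $\Gamma$ has mean $\eta\sum_j\mathbb E\|\tilde{\mathbf v}_j\|$. Combining (11)–(13) gives
$$\mathbb E\Gamma(\omega,\mathbf v)\ge\kappa\,n\sqrt\lambda\;\Xi>0.$$
The right side of (4) is thus at least $\kappa^2n\,\Xi^2/(16\rho)\ge n\,\Xi^2/(8\pi)$. ∎

## Appendix D: Proof of Theorem 3, Part 2

Put $\lambda=1-\delta<\eta^2$, $r=n-m_0$ and $\ell=n-k$. For large $n$ we have $r<\ell$. The null space of $\mathbf A_0$ has the law of the range of an $n\times r$ standard Gaussian matrix $\mathbf F$. Let $\mathbf F_{\rm s}$ and $\mathbf F_{\rm z}$ collect its rows on and off the support. Let $\mathbf D\in\mathbb R^{k\times B}$ have the nonzero directions $\omega_i^{\rm T}$ as its rows.

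*1) The certificate.* Almost surely $\mathbf F_{\rm z}$ has full column rank. Put $\mathbf W=(\mathbf F_{\rm z}^{\rm T}\mathbf F_{\rm z})^{-1}\mathbf F_{\rm z}^{\rm T}$, with columns $\mathbf w_j$. Let $\mathbf Z$ have rows $\mathbf z_i=\omega_i$ on the support, and rows $\mathbf z_j=-\mathbf D^{\rm T}\mathbf F_{\rm s}\mathbf w_j$ for $j\in\mathcal Z$. Then $\mathbf F^{\rm T}\mathbf Z=\mathbf 0$.

Every feasible perturbation $\mathbf V\ne\mathbf 0$ has the form $\mathbf F\mathbf C$. It is therefore orthogonal to $\mathbf Z$ and has a nonzero row in $\mathcal Z$. By convexity,
$$\|\mathbf X+\mathbf V\|_{2,1}-\|\mathbf X\|_{2,1}\ge\sum_{j\in\mathcal Z}\big(\|\mathbf v_j\|-\langle\mathbf z_j,\mathbf v_j\rangle\big).$$
It suffices to show that $\max_{j\in\mathcal Z}\|\mathbf z_j\|<1$ with probability tending to one.

*2) The row norms.* Given $\mathbf F_{\rm z}$ and $\mathbf D$, the vector $\mathbf F_{\rm s}\mathbf w_j$ has law $\mathcal N(\mathbf 0,\|\mathbf w_j\|^2\mathbf I_k)$. Also $\|\mathbf D\|_{\rm F}^2=k$. Gaussian concentration and a union bound give, with probability at least $1-1/n$,
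$$\max_{j\in\mathcal Z}\|\mathbf z_j\|\le\big(\sqrt k+2\|\mathbf D\|\sqrt{\log n}\big)\max_j\|\mathbf w_j\|. \tag{14}$$
Independence of the rows gives $\mathbb E\|\mathbf D^{\rm T}\mathbf D-\frac kB\mathbf I\|_{\rm F}^2\le k$. Thus $\|\mathbf D\|^2\le k/B+O_P(\sqrt k)$, and the first factor in (14) is $(1+o_P(1))\sqrt k$.

The Marchenko–Pastur and Bai–Yin theorems [23] give $\|\mathbf W\|_{\rm F}^2\to\lambda/(\eta-\lambda)$ in probability, and $\|\mathbf W\|=O_P(n^{-1/2})$. The law of $\mathbf W$ is invariant under right multiplication by orthogonal matrices. Given its singular values, $\|\mathbf w_j\|$ is therefore distributed as $\|\mathbf W\mathbf u\|$, with $\mathbf u$ uniform on the unit sphere of $\mathbb R^\ell$. Concentration on the sphere and a union bound yield
$$\max_j\|\mathbf w_j\|\le\frac{\|\mathbf W\|_{\rm F}}{\sqrt\ell}+O_P\Big(\frac{\sqrt{\log n}}n\Big).$$
Substituting into (14),
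$$\max_{j\in\mathcal Z}\|\mathbf z_j\|^2\le\frac{\rho\lambda}{\eta(\eta-\lambda)}+o_P(1).$$
The constant on the right is less than one precisely when $\lambda<\eta^2$. ∎
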